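\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tfp}{\cB\times_{\cA}\cC}
\newcommand{\mldeg}{\mathrm{mldeg}}

\title{\textbf{Maximum Likelihood Degrees of \\ Toric Fano Varieties by Hand}}
\author{Claude}
\date{Autonomous unpublished manuscript}

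\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Am\'endola, Kosta and Kubjas on maximum likelihood estimation for toric Fano varieties. We begin with the ML degrees of the sixteen Gorenstein toric del Pezzo surfaces, which were found with computer algebra. We prove this theorem in the corrected form due to Am\'endola and Oldekop. One reduction modulo $2$ treats thirteen surfaces at once and singles out the two whose ML degree drops. We also derive closed forms for the estimate in all cases of ML degree less than five. We then prove that ML degrees multiply under codimension zero toric fiber products, directly from the parametrization and without generators of any ideal.
\end{abstract}

\section{Introduction}

Maximum likelihood estimation selects the distribution in a statistical model under which the observed data are most probable. For an algebraic model, the maximum likelihood estimate (MLE) is an algebraic function of the data. The number of complex critical points of the likelihood function for generic data is called the \emph{maximum likelihood degree} (ML degree). It was introduced in \cite{CHKS,HKS}, and \cite{HS} is a survey. For a toric variety the ML degree never exceeds the degree, and Am\'endola et al.\ \cite{ABB} showed that it is smaller exactly when a principal $A$-determinant vanishes.

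Am\'endola, Kosta and Kubjas \cite{AKK} studied this invariant for toric Fano varieties and stated two main results. The first, \cite[Theorem~3.1]{AKK}, lists the ML degrees of the surfaces attached to the sixteen reflexive polygons, with closed forms for the MLE in five cases. It names the quintic $S_{5a}$ as the only surface whose ML degree differs from its degree. \emph{As printed, this is false in one case.} Am\'endola and Oldekop \cite[Proposition~3.1]{AO} showed that the octic $S_{8a}$ has ML degree $4$. They explain this case by factoring a polynomial, but the full list rests on \texttt{Macaulay2} computations in both papers.

Our Theorem~\ref{thm:surfaces} is the corrected statement, and its proof needs no computer. The question is whether the sum of the monomials of a polygon defines a singular curve. For thirteen polygons this sum is quadratic in one variable, with discriminant congruent to $(1+x+x^2)^2$ modulo $2$. Since $1+x+x^2$ is irreducible modulo $2$, the discriminant can have a multiple root only if it is a constant times a square. Its value at $x=1$ then leaves only $5a$ and $8a$. Each of the other three polygons takes one identity. We have not seen this argument elsewhere. The reduction to singular curves is known: it is one direction of \cite[Theorem~2]{ABB}, and the linear projection behind it also appears in \cite{GS}. We include its short proof.

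The second main result, \cite[Theorem~5.5]{AKK}, describes the critical points, the MLE and the ML degree of a codimension zero toric fiber product in terms of its factors. The proof there relies on Sullivant's generating set for the ideal of the product \cite{Sul07} and checks the generators family by family. Later papers \cite{DHW,DLL} refer back to that proof. We reprove the result as Theorem~\ref{thm:tfp}, using only that a multigraded variety is stable under rescaling its blocks of coordinates. The bijection is the one in \cite{AKK}, and it extends the classical formula for reducible hierarchical models \cite[Proposition~4.14]{Lau}. The rescaling action is standard, and it is used in \cite{DHW} to construct blending functions.

The paper is organized as follows. Section~\ref{sec:prelim} sets up the likelihood equations and puts the reflexive polygons in a convenient form. Section~\ref{sec:surfaces} treats the fourteen surfaces without an ML degree drop, and Section~\ref{sec:drop} the other two. Section~\ref{sec:tfp} concerns toric fiber products and phylogenetic trees, and depends only on Sections~\ref{sec:mle} and~\ref{sec:loglinear}.

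\section{Preliminaries}\label{sec:prelim}

\subsection{Maximum likelihood estimation}\label{sec:mle}

We record data as a vector $u\in\mathbb{R}^n_{\ge0}$ of relative frequencies, so that $u_1+\dots+u_n=1$ throughout. The log-likelihood function is
\[
\ell_u(p)=\sum_i u_i\log p_i-\log(p_1+\dots+p_n).
\]
Let $V\subseteq\CC^n$ be the cone over a projective variety. A \emph{critical point} is a smooth point $p\in V$, with no zero coordinate and with $\sum_ip_i=1$, at which the differential of $\ell_u|_V$ vanishes. The ML degree $\mldeg(V)$ is the number of critical points for generic $u$. The MLE $\hat p$ maximizes $\prod_i p_i^{u_i}$ over the probability vectors in $V$.

\subsection{Log-linear models}\label{sec:loglinear}

Let $M$ be an integer matrix with columns $m_1,\dots,m_n$ whose row span contains $(1,\dots,1)$. The toric variety $V_M\subseteq\CC^n$ is the closure of the torus
\[
T_M=\{(\theta^{m_1},\dots,\theta^{m_n}):\text{all }\theta_j\in\CC^*\}=\exp(\mathrm{rowspan}_{\CC}\,M),
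\]
where $\exp$ acts coordinatewise. The torus $T_M$ consists of the points of $V_M$ with no zero coordinate, and it acts on $V_M$ by coordinatewise multiplication. Put
\[
Z_M(u)=\{p\in V_M: Mp=Mu\}.
\]
Every point of $Z_M(u)$ has coordinate sum $1$. If $p\in T_M$ has coordinate sum $1$ and $z$ is in the row span, then the derivative of $\ell_u(p\exp(\tau z))$ at $\tau=0$ is $\sum_iz_i(u_i-p_i)$. Hence \emph{the critical points are the points of $Z_M(u)$ with no zero coordinate}. The MLE is identified by the following classical result.

\begin{proposition}[Birch's theorem; see {\cite[Section~4.2]{Lau}, \cite[Corollary~7.3.9]{Sul18}}]\label{prop:birch}
The MLE on $V_M$ for the data $u$ is the unique nonnegative point of $Z_M(u)$.
\end{proposition}

\subsection{Toric del Pezzo surfaces}

Let $Q$ be a lattice polygon, and let $M$ have the columns $(1,i,j)$ for $(i,j)\in Q\cap\Z^2$. We write $S_Q$ for the projective surface with cone $V_M$, and set
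\[
f=f_Q=\sum_{(i,j)\in Q\cap\Z^2}x^iy^j,\qquad (\alpha,\beta)=\sum_{(i,j)\in Q\cap\Z^2}u_{ij}\,(i,j).
\]
The lattice points of $Q$ generate $\Z^2$ affinely. So the substitution $p_{ij}=x^iy^j/f$ identifies the critical points with the solutions of
\begin{equation}\label{eq:lik}
xf_x=\alpha f,\qquad yf_y=\beta f,\qquad xyf\neq0.
\end{equation}

We use two standard facts. The degree of $S_Q$ is twice the area of $Q$ \cite[Theorem~4.16]{Stu}. Every point of $S_Q$ has, for some face $\Gamma$ of $Q$ and some $(x,y)\in(\CC^*)^2$, the coordinates $x^iy^j$ for $(i,j)\in\Gamma$ and $0$ for $(i,j)\notin\Gamma$ \cite[Chapter~5, Section~1]{GKZ}.

Gorenstein toric Fano surfaces correspond to reflexive polygons. Up to translation, these are the lattice polygons with exactly one interior lattice point, and they fall into sixteen classes under affine lattice isomorphisms \cite{PRV}. By Pick's formula, the degree $d$ of the surface is the number of boundary lattice points.

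We choose representatives as follows. Let $g_k=1+x+\dots+x^{k-1}$ and $b=g_3=1+x+x^2$. For integers $k,l\ge1$ and $e\ge0$ with $k+l+e\le6$, let $Q(k,l,e)$ be the Newton polygon of
\begin{equation}\label{eq:normal}
f=g_k\,y^2+b\,y+x^eg_l .
\end{equation}
The segments joining its top and bottom rows cross height $1$ inside $[e/2,(k+l+e-2)/2]\subseteq[0,2]$. So the lattice points of $Q(k,l,e)$ are exactly the exponents in \eqref{eq:normal}, and $(1,1)$ is the only interior one.

Table~\ref{tab:degrees} lists thirteen such polygons and three triangles, with the labels of \cite{AKK,AO}. The lattice lengths of the edges distinguish all of them except $4a$ and $4b$, and of these two only $4a$ is a parallelogram. Thus the table contains each of the sixteen classes once.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|l|c||c|c|l|c|}
\hline
$Q$ & $(k,l,e)$ & edge lengths & $\mldeg$ & $Q$ & $(k,l,e)$ & edge lengths & $\mldeg$\\
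\hline\hline
$3$  & --        & $1,1,1$       & 3 & $6c$ & $(3,1,0)$ & $2,2,1,1$   & 6\\
$4a$ & $(1,1,2)$ & $1,1,1,1$     & 4 & $6d$ & --        & $3,2,1$     & 6\\
$4b$ & $(1,1,1)$ & $1,1,1,1$     & 4 & $7a$ & $(3,2,0)$ & $2,2,1,1,1$ & 7\\
$4c$ & $(1,1,0)$ & $2,1,1$       & 4 & $7b$ & $(4,1,0)$ & $3,2,1,1$   & 7\\
$5a$ & $(2,1,1)$ & $1,1,1,1,1$   & \textbf{3} & $8a$ & $(3,3,0)$ & $2,2,2,2$ & \textbf{4}\\
$5b$ & $(2,1,0)$ & $2,1,1,1$     & 5 & $8b$ & $(4,2,0)$ & $3,2,2,1$   & 8\\
$6a$ & $(2,2,1)$ & $1,1,1,1,1,1$ & 6 & $8c$ & $(5,1,0)$ & $4,2,2$     & 8\\
$6b$ & $(3,1,1)$ & $2,1,1,1,1$   & 6 & $9$  & --        & $3,3,3$     & 9\\
\hline
\end{tabular}
\[
f_3=y^2+(1+x)y+x^3,\qquad f_{6d}=g_4\,y^2+(1+x)y+1,\qquad f_9=\sum_{i,j\ge0,\ i+j\le3}x^iy^j
\]
\caption{The reflexive polygons and their ML degrees. The number in each label is the degree. The triangles $3$, $6d$ and $9$ are the Newton polygons of the displayed polynomials.}
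\label{tab:degrees}
\end{table}

\section{MLE of toric del Pezzo surfaces}\label{sec:surfaces}

We now state the first theorem and prove it for the surfaces without a drop.

\begin{theorem}\label{thm:surfaces}
The ML degree of a two-dimensional Gorenstein toric Fano variety equals its degree, with two exceptions: $\mldeg(S_{5a})=3$ and $\mldeg(S_{8a})=4$. For the six surfaces of ML degree less than five, Table~\ref{tab:mle} gives the MLE whenever it has no zero coordinate, in particular for all positive data.
\end{theorem}

The equations in Table~\ref{tab:mle} have degree at most four, so the MLE can be written in radicals. They use different coordinates from \cite[Table~2]{AKK}, and we derive them from scratch.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|l|l|}
\hline
$Q$ & MLE & Equation\\
\hline\hline
$3$ & $\hat p_{ij}=u_{ij}+t$ at the three vertices, & $(u_{01}+t)(u_{02}+t)(u_{30}+t)=(u_{11}-3t)^3$\\
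 & $\hat p_{11}=u_{11}-3t$ & \\
\hline
$4a$ & $(\hat p_{01},\hat p_{11},\hat p_{21})=\rho\,(1,x,x^2)$, & $(\beta N-\kappa b)\big((2-\beta)N-\kappa b\big)=4\kappa^2x^e$,\\
$4b$ & $\hat p_{02}=(\beta-\rho b)/2$, & where $N=2x+4x^2-eb$,\\
$4c$ & $\hat p_{e0}=(2-\beta-\rho b)/2$ & $\kappa=2\alpha-e(2-\beta)$ and $\rho=\kappa/N$\\
\hline
$5a$ & $(\hat p_{10},\hat p_{11},\hat p_{21})=t\,(z_0,z_1,z_2)$, & $t\,z_1^2=(1-t)\,z_0z_2$, where $z_0=2-\beta-t$,\\
 & $(\hat p_{01},\hat p_{02},\hat p_{12})=(1-t)(z_0,z_1,z_2)$ & $z_1=2t+\beta-\alpha-1$ and $z_2=\alpha-t$\\
\hline
$8a$ & $\hat p_{ij}=x^iy^j/(b(x)\,b(y))$ & $(2-\alpha)x^2+(1-\alpha)x-\alpha=0$,\\
 & & $(2-\beta)y^2+(1-\beta)y-\beta=0$\\
\hline
\end{tabular}
\caption{Closed forms for the MLE. In each case one takes the root that makes $\hat p$ positive. For the quartics with $\kappa=0$, one takes $x$ to be a root of $N$ and finds $\rho$ from the quadratic equation \eqref{eq:quartic}.}
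\label{tab:mle}
\end{table}

The proof uses two lemmas. A \emph{singular point} of $f$ is a solution of $f=f_x=f_y=0$.

\begin{lemma}\label{lem:projection}
If $f_Q$ has no singular point in $(\CC^*)^2$, then $\mldeg(S_Q)=\deg S_Q$.
\end{lemma}

\begin{proof}
We claim that the linear forms $\sum p_{ij}$, $\sum ip_{ij}$, $\sum jp_{ij}$ have no common zero on $S_Q$. At a point belonging to the face $\Gamma$, their values are $f_\Gamma$, $x\partial_xf_\Gamma$, $y\partial_yf_\Gamma$, where $f_\Gamma$ is the sum of the monomials on $\Gamma$. For $\Gamma=Q$ the claim is the hypothesis. For a vertex, $f_\Gamma$ is a monomial and does not vanish. For an edge with primitive direction $(v_1,v_2)$, the polynomial $f_\Gamma$ is a monomial times $1+t+\dots+t^\lambda$, where $t=x^{v_1}y^{v_2}$. This polynomial in $t$ has simple roots, so the two derivatives cannot both vanish where $f_\Gamma$ does.

The three forms therefore define a linear projection $S_Q\to\PP^2$ whose center misses $S_Q$. Such a projection is finite, and its general fiber consists of $\deg S_Q$ distinct points \cite[Section~5A]{Mum}. A general fiber avoids the curves on which some coordinate vanishes. The fiber over $(1:\alpha:\beta)$ is $Z_M(u)$, and $(\alpha,\beta)$ is generic when $u$ is.
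\end{proof}

\begin{lemma}\label{lem:smooth}
Let $Q$ be a polygon of Table~\ref{tab:degrees} other than $5a$ and $8a$. Then $f_Q$ has no singular point in $\CC^2$.
\end{lemma}

\begin{proof}
If $f=c_2(x)y^2+c_1(x)y+c_0(x)$, then $D=c_1^2-4c_0c_2$ equals $f_y^2-4c_2f$. The last expression vanishes to order at least two at a singular point of $f$. So it suffices to show that $D(x)$ has no multiple root.

For $Q=Q(k,l,e)$ we have
\[
D=b^2-4x^eg_kg_l\equiv b^2\pmod 2,\qquad D(1)=9-4kl.
\]
This polynomial has degree four. Its constant term is $-3$ if $e=0$, and $1$ otherwise. Its leading coefficient is $-3$ if $k+l+e=6$, and $1$ otherwise.

Suppose that $D$ has a multiple root, with primitive minimal polynomial $h\in\Z[x]$. By Gauss's lemma, $h^2$ divides $D$ in $\Z[x]$. In particular the leading coefficient of $h$ is odd. Modulo $2$, then, $h$ is a nonconstant divisor of $b^2$, and $b$ is irreducible. Hence $\deg h=2$ and $D=\gamma h^2$ for an integer $\gamma$. Since $1$ and $-3$ are squarefree, the constant term and the leading coefficient of $D$ both equal $\gamma$. Now use $9-4kl=\gamma\,h(1)^2$.
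\begin{itemize}
\item If $\gamma=1$, then $e\ge1$ and $9-4kl$ is a square. So $kl=2$, and $Q$ is $5a$.
\item If $\gamma=-3$, then $e=0$, $k+l=6$ and $3$ divides $kl$. So $k=l=3$, and $Q$ is $8a$.
\end{itemize}

The three triangles remain. For $3$ and $6d$ the discriminants are
\[
(1+x)^2-4x^3=(1-x)(4x^2+3x+1),\qquad (1+x)^2-4g_4=-(1+x)(4x^2-x+3).
\]
Each has one real root and two nonreal ones, so no multiple root. For $9$, the coordinates $s=x+y$ and $w=x-y$ give
\[
4f_9=(2s+1)w^2+q(s),\qquad q=2s^3+3s^2+4s+4,
\]
so the discriminant in $w$ is $-4(2s+1)q(s)$. The roots of $q$ are distinct because $q'=6s^2+6s+4$ is positive on $\mathbb{R}$, and $q(-1/2)=5/2\ne0$.
\end{proof}

\begin{example}
For $5b$ we get $D=x^4+2x^3+3x^2-2x-3$. Its extreme coefficients differ, so it has no multiple root. This replaces the Gr\"obner basis computation for $5b$ in \cite[Section~4]{AKK}. For $5a$ we get $D=(x^2+x-1)^2$, and for $8a$ we get $D=-3b^2$.
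\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
The surfaces $S_{5a}$ and $S_{8a}$ are treated in Propositions~\ref{prop:5a} and~\ref{prop:8a}. Lemmas~\ref{lem:projection} and~\ref{lem:smooth} give the other fourteen ML degrees. To obtain the first two rows of Table~\ref{tab:mle}, we find the positive point of $Z_M(u)$ and apply Proposition~\ref{prop:birch}.

The cubic $S_3$ has the equation $p_{01}p_{02}p_{30}=p_{11}^3$. The solutions of $Mp=Mu$ are the vectors $(p_{01},p_{02},p_{30},p_{11})=(u_{01},u_{02},u_{30},u_{11})+t(1,1,1,-3)$. Substituting gives the first row.

For the quartics, $f=y^2+by+x^e$. A positive vector $p$ lies on the surface exactly when $(p_{01},p_{11},p_{21})=\rho\,(1,x,x^2)$ for some $\rho,x>0$ and $p_{02}\,p_{e0}=\rho^2x^e$. The equations $Mp=Mu$ read
\[
p_{e0}+\rho b+p_{02}=1,\qquad \rho b+2p_{02}=\beta,\qquad ep_{e0}+\rho(x+2x^2)=\alpha .
\]
The first two give the listed values of $p_{02}$ and $p_{e0}$. The third then becomes $\rho N=\kappa$, and the binomial equation becomes
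\begin{equation}\label{eq:quartic}
(\beta-\rho b)(2-\beta-\rho b)=4\rho^2x^e .
\end{equation}
If $\kappa\neq0$, substituting $\rho=\kappa/N$ gives the equation in the table. It does not hold identically in $x$, since the positive solution is unique. If $\kappa=0$, then $N(x)=0$, and \eqref{eq:quartic} is a nontrivial equation for $\rho$ because $0<\beta<2$.
\end{proof}

\section{The two ML degree drops}\label{sec:drop}

For both exceptional polygons $f$ factors, and this lets us solve \eqref{eq:lik} directly.

\begin{proposition}\label{prop:5a}
The ML degree of $S_{5a}$ is $3$, and its MLE is as in Table~\ref{tab:mle}.
\end{proposition}

\begin{proof}
Here $f=(x+y)(1+y+xy)$. Put
\[
t=\frac{x}{x+y},\qquad (z_0,z_1,z_2)=\frac{(1,\,y,\,xy)}{1+y+xy}.
\]
This identifies the set $\{xyf\ne0\}$ with the set of solutions of
\begin{equation}\label{eq:5a}
z_0+z_1+z_2=1,\qquad t\,z_1^2=(1-t)\,z_0z_2
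\end{equation}
for which none of $t,1-t,z_0,z_1,z_2$ vanishes. The inverse is $x=z_2/z_1$, $y=z_1/z_0$. The coordinates $x^iy^j/f$ are the six products $tz_\nu$ and $(1-t)z_\nu$, in the order shown in the table.

Equations \eqref{eq:lik} become $\alpha=t+z_2$ and $\beta=(1-t)+(1-z_0)$. They express $z_0,z_1,z_2$ as the listed linear functions of $t$. The second equation of \eqref{eq:5a} is then a cubic in $t$ with leading term $5t^3$. For $(\alpha,\beta)=(0,1)$ this cubic is $t(5t^2-2t+1)$, so its roots are distinct for generic $(\alpha,\beta)$. If one of the five factors vanishes at a root, then both sides vanish there. But the left side vanishes only at $t=0$ and $t=(1+\alpha-\beta)/2$, and the right side only at $t=1$, $t=2-\beta$ and $t=\alpha$. For generic data these values are distinct, so all three roots give critical points. Proposition~\ref{prop:birch} identifies the positive one as the MLE.
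\end{proof}

The factorization used next is the one observed in \cite{AO}.

\begin{proposition}\label{prop:8a}
The ML degree of $S_{8a}$ is $4$, and its MLE is as in Table~\ref{tab:mle}.
\end{proposition}

\begin{proof}
Here $f=b(x)b(y)$, so \eqref{eq:lik} splits into $x+2x^2=\alpha\,b(x)$ and $y+2y^2=\beta\,b(y)$. These are the two quadratics in the table. The first has discriminant $1+6\alpha-3\alpha^2$, so it has two roots for generic $\alpha$. They are nonzero for $\alpha\neq0$, and they are not roots of $b$ because $b$ is coprime to $x+2x^2$. The same holds for the second quadratic, which gives four critical points. Again the positive one is the MLE.
\end{proof}

\section{Toric fiber products and phylogenetic trees}\label{sec:tfp}

We keep the setting of \cite{AKK}. Let $\cA=\{a^i\}$, $\cB=\{b^i_j\}$ and $\cC=\{c^i_k\}$ be configurations of integer vectors, where $1\le i\le r$, $1\le j\le s_i$ and $1\le k\le t_i$. Assume that there are linear maps $\pi_1,\pi_2$ with $\pi_1(b^i_j)=a^i=\pi_2(c^i_k)$. The \emph{toric fiber product} is the configuration $\tfp=\{(b^i_j,c^i_k)\}$. We view configurations as matrices, and call the coordinates with upper index $i$ the $i$-th \emph{block}. A plus sign in place of an index denotes summation over that index. A vector $p=(p^i_{jk})$ has the marginals
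\[
p_{\cA}=(p^i_{++}),\qquad p_{\cB}=(p^i_{j+}),\qquad p_{\cC}=(p^i_{+k}).
\]

\begin{theorem}\label{thm:tfp}
Suppose that the vectors of $\cA$ are linearly independent. Then
\[
\mldeg(V_{\tfp})=\mldeg(V_{\cB})\cdot\mldeg(V_{\cC}).
\]
More precisely, let $u$ be a data vector with $u^i_{++}\neq0$ for all $i$. Then $p\mapsto(p_{\cB},p_{\cC})$ is a bijection from $Z_{\tfp}(u)$ to $Z_{\cB}(u_{\cB})\times Z_{\cC}(u_{\cC})$, whose inverse sends $(x,y)$ to
\begin{equation}\label{eq:glue}
p^i_{jk}=\frac{x^i_j\,y^i_k}{u^i_{++}} .
\end{equation}
Critical points correspond to pairs of critical points, and the MLE corresponds to the pair of MLEs.
\end{theorem}

The denominators form the vector $u_{\cA}$, which is the only critical point and the MLE of the model $V_{\cA}=\CC^r$. So \eqref{eq:glue} is the formula of \cite[Theorem~5.5]{AKK}, and the condition on $u$ says only that this formula is defined.

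\begin{proof}
By linear independence, for each $i$ there is a linear functional equal to $1$ on $a^i$ and to $0$ on the other vectors of $\cA$. Composing it with $\pi_1$ shows that the indicator vector of the $i$-th block lies in the row span of $\cB$. This has two consequences, which hold equally for $\cC$ and $\tfp$.
\begin{enumerate}
\item[(a)] Every $x\in Z_{\cB}(u_{\cB})$ has block sums $x^i_+=u^i_{++}$.
\item[(b)] $V_{\cB}$ is stable under multiplying a block by a complex number. For nonzero numbers this is the action of $T_{\cB}$, and zero is allowed because $V_{\cB}$ is closed.
\end{enumerate}
By the definition of $\tfp$, the variety $V=V_{\tfp}$ is the closure of the set of vectors $p=(x^i_jy^i_k)$ with $x\in V_{\cB}$ and $y\in V_{\cC}$. Such a vector has $p^i_{j+}=x^i_jy^i_+$ and $p^i_{+k}=x^i_+y^i_k$. Using (b), we get
\begin{equation}\label{eq:closed}
p_{\cB}\in V_{\cB},\qquad p_{\cC}\in V_{\cC},\qquad p^i_{++}\,p^i_{jk}=p^i_{j+}\,p^i_{+k}.
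\end{equation}
These conditions are closed, so they hold on all of $V$. Also, for every vector $p$, collecting terms gives
\begin{equation}\label{eq:linear}
(\tfp)\,p=\sum_{i,j,k}p^i_{jk}\,(b^i_j,c^i_k)=(\cB p_{\cB},\,\cC p_{\cC}).
\end{equation}

Let $p\in Z_{\tfp}(u)$. By \eqref{eq:closed} and \eqref{eq:linear}, its marginals $x=p_{\cB}$ and $y=p_{\cC}$ lie in $Z_{\cB}(u_{\cB})$ and $Z_{\cC}(u_{\cC})$. By (a), the last identity in \eqref{eq:closed} is \eqref{eq:glue}. Conversely, take $x\in Z_{\cB}(u_{\cB})$ and $y\in Z_{\cC}(u_{\cC})$, and define $p$ by \eqref{eq:glue}. Then $p\in V$ by (b), its marginals are $x$ and $y$ by (a), and so $p\in Z_{\tfp}(u)$ by \eqref{eq:linear}. This proves the bijection.

By \eqref{eq:glue}, the vector $p$ has no zero coordinate exactly when $x$ and $y$ have none, and it is nonnegative when they are. This gives the claim on critical points and, with Proposition~\ref{prop:birch}, the claim on the MLE. Finally, the linear maps $u\mapsto u_{\cB}$ and $u\mapsto u_{\cC}$ are surjective. So each marginal of a generic $u$ is generic, and the ML degrees multiply.
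\end{proof}

\begin{remark}
If $u^i_{++}=0$, then by (a) the $i$-th blocks of both MLEs vanish. The converse half of the proof then shows that \eqref{eq:glue}, with $0/0$ read as $0$, still gives the MLE. The proof also applies unchanged to scaled toric varieties with the product scaling, a version recorded in \cite{DLL}.
\end{remark}

We close with the application to phylogenetics made in \cite{AKK}. Let $\cT$ be a $3$-valent tree with at least three leaves. Consider the $0/1$ labelings $\lambda$ of its edges with an even sum at each inner vertex. The vectors $(1,\lambda)$ define a toric variety $V_{\cT}$, which is Fano by \cite{BW}. For a subtree $\cT'$, let $u_{\cT'}(\lambda)$ be the total frequency of the labelings that agree with $\lambda$ on $\cT'$.

\begin{corollary}
The variety $V_{\cT}$ has ML degree one. For positive data its MLE is
\[
\hat p_\lambda=\prod_{\text{tripods }\cT'\subseteq\cT}u_{\cT'}(\lambda)\ \Big/\prod_{\text{inner edges }\varepsilon}u_{\varepsilon}(\lambda).
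\]
\end{corollary}

\begin{proof}
For a tripod the four vectors are linearly independent, so $Z_M(u)=\{u\}$. A larger tree is the union of a smaller $3$-valent tree and a tripod, overlapping in one edge. Its labelings are the pairs of labelings that agree on that edge. So $V_{\cT}$ is a toric fiber product with $\cA=\{(1,0),(1,1)\}$, where the second coordinate records the shared label. Theorem~\ref{thm:tfp} and induction give both claims.
\end{proof}

\end{document}
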